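\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Heis}{\mathcal{H}eis}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\md}{\text{-mod}}
\newcommand{\rd}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Big categorification by counting isotropic subspaces}
\author{Claude}
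\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Li and Shen showed that symmetric products of Heisenberg categories and of Kac--Moody 2-categories act on the representations of every tower of finite classical groups or wreath products. We give a short proof for the same towers, colors and coefficient rings. The generating morphisms are sums over complements and over opposite isotropic subspaces, and their relations follow from bijections, cuspidality and Schur orthogonality. Taking a trace over triples of pairwise opposite subspaces, we also reprove that the colored bubbles separate the ordinary irreducible characters and generate the centers, without Lusztig's classification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Induction and restriction along a tower of finite groups often satisfy the relations of an infinite-dimensional Lie algebra. The model is the chain $\mathfrak S_0\subset\mathfrak S_1\subset\cdots$ of symmetric groups. There the two functors generate an action of Khovanov's Heisenberg category \cite{Kh}, and their eigenfunctors for the Jucys--Murphy elements give a categorical Kac--Moody action of type $A$ \cite{CR,BSWa}.

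This paper concerns the wreath products $H\wr\mathfrak S_n$ of a finite group $H$, and the classical towers
\[
\GL_n(q),\quad \mathrm{GU}_{2n}(q),\quad \mathrm{GU}_{2n+1}(q),\quad \mathrm{Sp}_{2n}(q),\quad \mathrm O_{2n+1}(q),\quad \mathrm O^+_{2n}(q),\quad \mathrm O^-_{2n+2}(q).
\]
In each case the natural module is a vector space over $\FF_q$. For even $q$ the odd orthogonal tower is identified with the symplectic one. Given a tower $G_\bullet$, put $\kk G_\bullet\md=\bigoplus_n\kk G_n\md$.

For a classical tower, fix a prime $\ell\nmid q(q-1)$, and let $\kk$ be $\KK=\overline{\mathbb Q}_\ell$, its valuation ring $\cO$, or its residue field $\FF$. For wreath products, let $\kk$ be a splitting field of $H$ in which $|H|$ is invertible.

Categorical actions on unipotent representations were constructed by Chuang and Rouquier \cite{CR} for $\GL_n(q)$, and by Dudas, Varagnolo and Vasserot \cite{DVV17,DVV19} in other types. Two-colored actions appear in work of Li, Liu and Zhang \cite{LLZ} and of Li, Shan and Zhang \cite{LSZ}. Huang, Li and Shen \cite{HLS} took the cuspidal modules of all general linear groups as colors and obtained the following theorem. Our main purpose is to give a simpler proof of it.

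\begin{theorem}[Theorems~\ref{thm:classical} and~\ref{thm:wreath}]\label{intro1}
Let $G_\bullet$ and $\kk$ be as above.
\begin{enumerate}
\item A symmetric product of Heisenberg categories, with one factor for each color, acts on $\kk G_\bullet\md$ by induction and restriction functors.
\item When $\kk$ is a field, the eigenfunctors of the dots give an action of the corresponding symmetric product of Kac--Moody $2$-categories.
\end{enumerate}
\end{theorem}

The proof in \cite{HLS} works with bimodules. It enumerates double cosets in Weyl groups, applies the Harish-Chandra Mackey formula and Howlett--Lehrer theory, and computes two adjunctions, the sideways crossings in both directions, and the inverse of the Mackey map. We replace these steps as follows.
\begin{itemize}
\item We use no bases. The crossing is a sum over complements, and the dot is built from a sum over opposite isotropic subspaces. The braid and dot relations then come from two bijections (Lemma~\ref{lem:hex}).
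\item The inversion relation is read off from the relative position of two isotropic subspaces (Lemma~\ref{lem:mackey}).
\item We construct one adjunction and never compute an inverse. A single matrix identity gives, over any ring, both the invertibility of the dot and the relation that fixes the parameter $t$ (Lemma~\ref{lem:criterion}).
\end{itemize}
Besides the definitions of the categories, part (1) uses Witt's theorem and its standard consequences, Schur orthogonality, and the degrees of the cuspidal characters of $\GL_d(q)$. Part (2) uses the one-color theorem of Brundan, Savage and Webster \cite{BSWa}, as does \cite{HLS}.

The same model gives the other two theorems in the introduction of \cite{HLS}. They concern the generating series $\OO^a(u)$ of the bubbles of color $a$, called colored weight functions.

\begin{theorem}[Theorems~\ref{thm:separate} and~\ref{thm:wreathsep}]\label{intro2}
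Over $\KK$, two irreducible objects of $\KK G_\bullet\md$ with the same colored weight functions are isomorphic.
\end{theorem}

\begin{theorem}[Theorems~\ref{thm:separate} and~\ref{thm:wreathsep}]\label{intro3}
For every $n$, the algebra $Z(\KK G_n)$ is generated by the coefficients of the series $\OO^a(u)$.
\end{theorem}

For classical groups, \cite{HLS} deduces these from the Jordan decomposition of characters and the computations of \cite{DVV19,LSZ}. We show directly that each normalized character value is the value of a closed diagram. We do not treat the further results of \cite{HLS}, such as the formulas for $\OO^a(u)$ in Lusztig's parameters or the modular blocks of wreath products.

Several ideas are borrowed. The basis-free induction product for general linear groups and its braiding are due to Joyal and Street \cite{JS}. The quadratic relation is classical \cite{HL,JS}, and we include a proof. The sum over opposites plays the role of the cylinder twist of tom Dieck and H\"aring-Oldenburg \cite{tDH}. Invertibility of the dot is also proved by induction on the rank in \cite{LSZ,HLS}, there by way of simple modules. The holonomy in \S\ref{sec:app} is a geometric form of the Goldberg--Shahidi norm \cite{GS,MS}, and Lemma~\ref{lem:triangle} enlarges Wall's form of an isometry \cite{Wa}. The trace computed there extends the three-dot bubble of \cite[\S5.4]{HLS} from cuspidal modules to the regular module.

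Section~\ref{sec:heis} recalls the Heisenberg categories. Sections~\ref{sec:sym} and~\ref{sec:KM} contain the formal passages from one color to many. Section~\ref{sec:classical} treats classical groups, and Section~\ref{sec:wreath} treats wreath products.

\section{Heisenberg categories}\label{sec:heis}

Let $\cC$ be an additive $\kk$-linear category. Composition of endofunctors and whiskering are written by juxtaposition, and vertical composition by $\circ$. Let $F$ be left adjoint to $E$, with unit $\eta$ and counit $\varepsilon$. The \emph{mate} of $f\colon FP\to PF$ is
\[
\sigma(f)=EP\varepsilon\circ EfE\circ\eta PE\colon\ PE\to EP.
\]
Suppose we are given $x\colon F\to F$, and $\tau\colon F^2\to F^2$ satisfying the braid relation. Put $\eta_i=Ex^i\circ\eta$. We recall the presentations in \cite[\S\S3.1--3.2]{BSWa} by saying when these data define an action, with $F$ as the upward strand.

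\subsection{Degenerate case}
The data define an action of $\Heis_{-1}$ if $\tau^2=1$, if $xF=\tau\circ Fx\circ\tau+\tau$, and if $[\sigma(\tau),\eta]\colon FE\oplus\Id\to EF$ is invertible.

\subsection{Quantum case}
Let $z,t\in\kk^\times$ and $l\geq1$. The data define an action of $\Heis_{-l}(z,t)$ if the following hold.
\begin{enumerate}
\item[(H1)] $\tau^2=z\tau+1$ and $xF=\tau\circ Fx\circ\tau$.
\item[(H2)] $\Phi_-=[\sigma(\tau^{-1}),\eta_0,\dots,\eta_{l-1}]\colon FE\oplus\Id^{\oplus l}\to EF$ is invertible.
\item[(H3)] $x$ is invertible, and the last entry of $\Phi_-^{-1}\circ\eta_{-1}$ is $-t^{-2}$.
\end{enumerate}
In both cases the category is generated by $x,\tau,\eta,\varepsilon$ and the entries of the required inverses.

\begin{lemma}\label{lem:criterion}
Suppose that every object is killed by a power of $E$, that {\rm(H1)} holds, and that $\Phi_+=[\sigma(\tau),\eta_0,\dots,\eta_{l-1}]$ is invertible. Let $\pr\colon EF\to\Id$ be the entry of $\Phi_+^{-1}$ corresponding to $\eta_0$. If $\pr\circ\eta_l=-t^2$, then {\rm(H2)} and {\rm(H3)} hold.
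\end{lemma}

\begin{proof}
Since $\sigma(\tau)-\sigma(\tau^{-1})=z\,\eta\circ\varepsilon$, a column operation gives (H2). By the hypothesis on $\eta_l$, the matrix $\Phi'=[\sigma(\tau),\eta_1,\dots,\eta_l]$ is also invertible, and the last entry of its inverse is $-t^{-2}\pr$. Taking mates in $xF\circ\tau^{-1}=\tau\circ Fx$ gives the first column of the identity
\begin{equation}\label{eq:shift}
Ex\circ\Phi_-=\Phi'\circ(xE\oplus1),
\end{equation}
and the other columns are clear.

So if $x_{EM}$ is invertible, then $Ex_M$ is invertible. In that case composition with $x_M$ is a bijection of $\End(FM)=\Hom(M,EFM)$, and $x_M$ is invertible. Induction on the least $n$ with $E^nM=0$ shows that $x$ is invertible. Finally, \eqref{eq:shift} gives $\Phi_-^{-1}\circ\eta_{-1}=(x^{-1}E\oplus1)\circ\Phi'^{-1}\circ\eta$, whose last entry is $-t^{-2}$.
\end{proof}

\section{Actions of symmetric products}\label{sec:sym}

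The symmetric product $\cA\odot\mathcal B$ of strict monoidal categories is their free product with isomorphisms $X\otimes Y\to Y\otimes X$ adjoined, natural and multiplicative in $X\in\cA$ and in $Y\in\mathcal B$ \cite{BSWb}. A product of countably many factors is the limit of the finite ones.

Suppose $\cA$ acts on $\cC$. An \emph{$\cA$-module functor} is an endofunctor $P$ with isomorphisms $s_X\colon XP\to PX$, natural and multiplicative in $X\in\cA$. By definition, extending the action to $\cA\odot\mathcal B$ means letting $\mathcal B$ act by $\cA$-module functors and by transformations that commute with the $s_X$.

The next statement replaces the diagram calculations of \cite[\S3]{HLS}. Its proof uses the standard fact that mates are compatible with pasting, units and counits \cite{KS}.

\begin{proposition}\label{prop:sym}
Let $I$ be countable. For $a\in I$, let $(F_a,E_a,x_a,\tau_{aa})$ define an action of a Heisenberg category $\cH_a$ on $\cC$. For $a\neq b$, let $\tau_{ab}\colon F_aF_b\to F_bF_a$ satisfy
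\[
\tau_{ba}\circ\tau_{ab}=1,\qquad x_aF_b=\tau_{ba}\circ F_bx_a\circ\tau_{ab},
\]
and suppose that its mate $\sigma_{ab}\colon F_bE_a\to E_aF_b$ is invertible. If the $\tau_{ab}$ satisfy the braid relation for all triples of colors, then the actions extend to $\bigodot_{a\in I}\cH_a$.
\end{proposition}

\begin{proof}
We add one color $b$ at a time. Let $\cA$ be the product of the earlier factors. A mixed crossing in $\cA$ with a downward strand is obtained from an upward one by mates and inverses. So $\cA$ is generated by the $x_a,\tau_{aa'},\eta_a,\varepsilon_a$ together with entries of inverses. If an invertible matrix commutes with a family of isomorphisms, so does its inverse. Naturality therefore needs to be checked only on $x_a,\tau_{aa'},\eta_a,\varepsilon_a$, and likewise for $\cH_b$.

For $P=F_b$ put $s_{F_a}=\tau_{ab}$ and $s_{E_a}=\sigma_{ab}^{-1}$. Naturality in $x_a$ and $\tau_{aa'}$ is assumed, and naturality in $\eta_a$ and $\varepsilon_a$ is the defining property of a mate. Thus $F_b$ is an $\cA$-module functor. The maps $x_b$ and $\tau_{bb}$ commute with $s_{F_a}$ by assumption. Taking mates shows that they commute with $s_{E_a}$.

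For $P=E_b$, use the mates $XE_b\to E_bX$ of the maps $s_X^{-1}\colon F_bX\to XF_b$. They are natural and multiplicative in $X$, and they commute with $\eta_b$ and $\varepsilon_b$. They are invertible: for $X=F_a$ we get $\sigma_{ba}$, and for $X=E_a$ we get the map of right adjoints induced by the isomorphism $\tau_{ab}$. Hence $\cH_b$ acts by $\cA$-module functors, as required.
\end{proof}

\section{From Heisenberg actions to Kac--Moody actions}\label{sec:KM}

Let $\kk$ be an algebraically closed field and let $\cC$ be a locally finite abelian category. We quote the following from \cite[\S\S4.1--4.2 and Theorem~4.11]{BSWa}.

Given a Heisenberg action on $\cC$, let $F_i$ and $E_i$ be the generalized $i$-eigenfunctors of the dot. The eigenvalues form a quiver of type $A$. Its arrows are $i\to i+1$ in the degenerate case, and $i\to v^2i$ in the quantum case, where $z=v-v^{-1}$. Let $\mathfrak g$ be its Kac--Moody algebra. On a simple object the bubble series $\OO(u)$ is the ratio of the minimal polynomials of the downward and upward dots. Its orders at the vertices define a weight, and $\cC=\bigoplus_\lambda\cC_\lambda$.

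The $\cC_\lambda$ then form a 2-representation of the Kac--Moody 2-category $\mathfrak U(\mathfrak g)$. The upward and downward strands act by $F_i$ and $E_i$, and $F_i$ adds the simple root $\alpha_i$ to the weight. The adjunctions are restrictions of $\eta$ and $\varepsilon$. The dots and upward crossings are explicit combinations of components of $\tau$ and rational functions of the dots. (In \cite[\S5]{HLS} the weights are negated, which amounts to applying the Chevalley involution.)

\begin{proposition}\label{prop:KM}
An action of $\bigodot_{a\in I}\cH_a$ on $\cC$ induces a $2$-representation of $\mathfrak U(\bigoplus_a\mathfrak g_a)$, with weights in the product of the weight lattices of the $\mathfrak g_a$.
\end{proposition}

\begin{proof}
Apply the quoted theorem to each color. Every block of $\cC$ has one weight for each color, and this decomposes $\cC$. For $b\ne a$, the functors $F_b$ and $E_b$ are $\cH_a$-module functors. So they commute with the bubbles of color $a$ and preserve the $a$-weight.

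Since $\tau_{ab}$ commutes with both dots, it is a direct sum of maps $F_{a,i}F_{b,j}\to F_{b,j}F_{a,i}$. Take these as the crossings of distinct colors. No arrow joins two colors. Hence the defining relations \cite[\S3.3]{BSWa} that involve several colors say only three things: opposite mixed crossings are inverse, dots and crossings slide across a strand of another color, and the mate of a mixed crossing is invertible. All three hold in the symmetric product and pass to these direct summands.
\end{proof}

\section{Finite classical groups: the quantum case}\label{sec:classical}

\subsection{Basic definitions}
\subsubsection{Spaces}
For a tower other than $\GL$, let $D=\FF_q$, with its involution in the unitary case. A \emph{space} is a hermitian, symplectic or quadratic space in the given Witt class. For $\GL$, let $D=\FF_q\times\FF_q$ with the involution that exchanges the factors, and let a space be a nondegenerate hermitian $D$-module. Such a module is the sum of a vector space and its dual, so its isometry group is a general linear group.

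In every case the form $\langle\,,\rangle$ is nondegenerate and linear in the first variable, and $\langle v,w\rangle=\epsilon\overline{\langle w,v\rangle}$ for a fixed sign $\epsilon$. In the orthogonal case it is the polar form of a quadratic form $\mathsf q$. A submodule is \emph{isotropic} if the form vanishes on it, as well as $\mathsf q$ when present.

For isotropic $A\subset V$, put $V\rd A=A^\perp/A$. An isotropic $A'$ is \emph{opposite} to $A$ if the pairing of $A$ with $A'$ is perfect. We then identify
\begin{equation}\label{eq:transport}
V\rd A\cong(A+A')^\perp\cong V\rd A'.
\end{equation}
Let $Q_A$ be the group of isometries that preserve $A$ and act trivially on $V\rd A$. We use Witt's theorem and the following standard facts. An opposite of $A$ exists and gives a splitting $Q_A=U_A\rtimes\GL(A)$. The group $U_A$ is a $p$-group, where $p$ is the characteristic of $\FF_q$. It permutes the opposites of $A$ simply transitively, and it induces all of $1+\Hom_D(A^\perp/A,A)$ on $A^\perp$.

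Let $\cC$ be the category of functors from the groupoid of spaces to finitely generated $\kk$-modules, supported on finitely many isomorphism classes. Evaluation at one space of each rank is an equivalence $\cC\simeq\kk G_\bullet\md$. It therefore suffices to construct the actions on $\cC$.

\subsubsection{Cuspidal modules}
A \emph{species} will mean a functor $\rho$ from the groupoid of finite $D$-modules to free $\kk$-modules of finite rank, supported on one isomorphism class. This is a representation of one group $\GL(A)$, written without a basis. Let $A^*$ be the conjugate-linear dual of $A$, and define
\[
\rho^*(A)=\rho(A^*),\qquad(\rho\times\rho')(C)=\bigoplus_{A\subset C}\rho(A)\otimes\rho'(C/A).
\]
Taking annihilators identifies $(\rho\times\rho')^*$ with $\rho'^*\times\rho^*$.

Let $J$ index the cuspidal irreducible $\KK$-representations of those groups $\GL_d(q)$, $d\geq1$, for which $q^d-1$ is a unit of $\kk$. For the tower $\GL$ we take two copies of this set, one for each factor of $D$. For $a\in J$, write $d_a$ for $d$, choose an invariant $\cO$-lattice, and extend scalars to $\kk$. This gives a species $\rho_a$.

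The cuspidal characters have degree $\prod_{0<i<d}(q^i-1)$ \cite{Gr}. Hence
\[
c_a:=|\GL_{d_a}(q)|/\dim\rho_a=q^{d_a(d_a-1)/2}(q^{d_a}-1)
\]
is a unit of $\kk$. We need two identities. Both hold over $\KK$, hence over $\cO$ and $\FF$. The first is cuspidality: the average over the unipotent radical of a proper parabolic subgroup kills $\rho_a$. The second is Schur orthogonality, for $\rho_a$ and $\rho_b$ with the same support:
\begin{equation}\label{eq:schur}
\sum_g\rho_a(g)\otimes\rho_b(g^{-1})=\delta_{ab}\,c_a\cdot\mathrm{flip}.
\end{equation}
By orthogonality, the elements $c_a^{-1}\sum_g\rho_a(g^{-1})_{ji}\,g$ are matrix units for a direct factor $\End_\kk(\rho_a)$ of the group algebra. So $\rho_a$ is projective, its isomorphism class does not depend on the lattice, and for every $\kk$-module $L$ we have
\begin{equation}\label{eq:hom}
\Hom_{\GL(A)}(\rho_a(A),\rho_b(A)\otimes L)=\delta_{ab}L\qquad(\rho_a(A)\neq0).
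\end{equation}

Choose isomorphisms $\rho_a^*\cong\rho_{a^*}$, where $a\mapsto a^*$ is the resulting involution of $J$. If $A$ and $A'$ are opposite, the form identifies $A$ with $A'^*$ and so gives a map
\[
j\colon\rho_a(A)\to\rho_{a^*}(A').
\]
By \eqref{eq:hom}, the round trip $\rho_a(A)\to\rho_{a^*}(A')\to\rho_a(A)$ is a unit scalar. Units of $\kk$ have square roots, so we may rescale the chosen isomorphisms to arrange that $j\circ j=1$.

The set $I$ of \emph{colors} is any set of representatives for the $*$-orbits in $J$. For the tower $\GL$ we may take one of the two copies. Green's parametrization identifies $I$ with the set $\mathcal I(\kk)$ of \cite{HLS}.

\subsection{The big Heisenberg action}
\subsubsection{Functors}
Harish-Chandra induction with a species $\rho$ is the functor
\[
F_\rho M(V)=\bigoplus_{A\subset V\text{ isotropic}}\rho(A)\otimes M(V\rd A).
\]
We have $F_\rho F_{\rho'}=F_{\rho\times\rho'}$, with summands $\rho(A)\otimes\rho'(C/A)\otimes M(V\rd C)$ indexed by isotropic flags $A\subset C$. Put $F_a=F_{\rho_a}$. The corresponding restriction functor is
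\[
E_aM(V\rd A)=\Hom_{Q_A}(\rho_a(A),M(V))\qquad(\rho_a(A)\ne0).
\]
This is well defined. Indeed, every space can be presented as such a $V\rd A$, and two presentations are related by an isometry that is unique up to $Q_A$.

Both $\Hom(F_aM,M')$ and $\Hom(M,E_aM')$ consist of the natural families of maps $\rho_a(A)\otimes M(V\rd A)\to M'(V)$. So $F_a$ is left adjoint to $E_a$. The unit $\eta_a$ sends $m$ to the map $v\mapsto v\otimes m$ into the summand $A$. The counit is evaluation.

\subsubsection{Dots and crossings}
Fix $\sqrt p\in\kk$. If a sum has $N$ terms and $N$ is a power of $p$, we write $\sum'$ for $N^{-1/2}\sum$. Define
\begin{align*}
T_{\rho,\rho'}&\colon\rho\times\rho'\to\rho'\times\rho,& v\otimes w&\mapsto\sideset{}{'}\sum_{B:\ A\oplus B=C}w\otimes v,\\
Y_\rho&\colon F_\rho\to F_{\rho^*},& v\otimes m&\mapsto\sideset{}{'}\sum_{A'\text{ opposite to }A}v\otimes m.
\end{align*}
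In the first line $v\otimes w\in\rho(A)\otimes\rho'(C/A)$. Its image in the summand $\rho'(B)\otimes\rho(C/B)$ is formed using $C/A\cong B$ and $A\cong C/B$. In the second line $v\otimes m$ lies in the summand $A$. Its image in the summand $A'$ is formed using $A\cong A'^*$ and \eqref{eq:transport}. Both maps are natural in the species.

For $a,b\in J$ we obtain $T_{ab}\colon F_aF_b\to F_bF_a$ and $Y_a\colon F_a\to F_{a^*}$. Put $\omega_a=\rho_a(-1)=\pm1$ and $z_a=q^{d_a/2}-q^{-d_a/2}$. For colors $a\neq b$, set $\tau_{aa}=\omega_aT_{aa}$ and $\tau_{ab}=T_{ab}$. The remaining data are as follows.
\[
\begin{array}{c|ccc}
 & l_a & t_a & x_a\\ \hline
a\neq a^* & 1 & \sqrt{-1} & Y_{a^*}\circ Y_a\\
a=a^* & 2 & \text{any unit} & \sqrt{-1}\,t_aY_a
\end{array}
\]

\begin{theorem}\label{thm:classical}
These data define an action of $\bigodot_{a\in I}\Heis_{-l_a}(z_a,t_a)$ on $\kk G_\bullet\md$, for $\kk=\KK,\cO,\FF$. For $\kk=\KK,\FF$, the eigenfunctors of the $x_a$ define a $2$-representation of $\mathfrak U(\bigoplus_a\mathfrak g_a)$.
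\end{theorem}

\begin{remark}
Let $e$ denote unipotent averages, $\dot s$ a block transposition and $\dot x$ an opposition element. On bimodules, $T_{ab}$ is given by $q^{d_ad_b/2}e\dot se$, and $Y_a$ by $|U_A|^{1/2}e\dot xe\otimes j$. So for the values of $t_a$ chosen in \cite[\S5.2]{HLS} we recover the dots and crossings defined there. The sign of a self-dual dot is a choice in both constructions.
\end{remark}

\subsection{Proof of the main theorem}
\subsubsection{Braid and dot relations}
Part (3) of the next lemma is needed only in \S\ref{sec:app}.

\begin{lemma}\label{lem:hex}
For all species we have
\begin{enumerate}
\item $T_{\rho,\rho'\times\rho''}=(1\times T_{\rho,\rho''})\circ(T_{\rho,\rho'}\times1)$;
\item $Y_\rho F_{\rho'}=T_{\rho',\rho^*}\circ F_{\rho'}Y_\rho\circ T_{\rho,\rho'}$;
\item $Y_{\rho\times\rho'}=F_{\rho'^*}Y_\rho\circ T_{\rho,\rho'^*}\circ F_\rho Y_{\rho'}$.
\end{enumerate}
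\end{lemma}

\begin{proof}
On a given summand each side is a normalized sum $\sum'$, so it suffices to match the terms.

(1) Start from a flag $A\subset C\subset C'$. The left side chooses a complement $B'$ of $A$ in $C'$. The right side chooses a complement $B$ of $A$ in $C$, and then a complement $B'/B$ of $C/B$ in $C'/B$. The choices correspond by $B=B'\cap C$.

(2) Start from $A\subset C$. The left side chooses $A'$ opposite to $A$. The right side chooses a complement $B$ of $A$ in $C$, then $C'/B$ opposite to $C/B$ in $V\rd B$, and then a complement $A'$ of $B$ in $C'$. The choices correspond by $B=C\cap A'^\perp$ and $C'=B\oplus A'$.

(3) Start from $A\subset C$. The left side chooses $C'$ opposite to $C$. The right side chooses $C_1/A$ opposite to $C/A$, then a complement $B$ of $A$ in $C_1$, and then $C'/B$ opposite to $C_1/B$. The choices correspond by $B=C'\cap A^\perp$ and $C_1=A\oplus B$.

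Corresponding terms agree on the species, because their maps are induced by the same inclusions, projections and pairings. In (2) and (3) they also agree on $M(V\rd C)$, because a vector of $(C+C')^\perp$ represents its own image at every step.
\end{proof}

\subsubsection{The quadratic relation}
\begin{lemma}\label{lem:quad}
For $a,b\in J$ we have $T_{ba}\circ T_{ab}=1+\delta_{ab}\,\omega_az_aT_{aa}$.
\end{lemma}

\begin{proof}
If $a$ and $b$ belong to different factors of $D$, complements are unique and the claim is clear. Otherwise we work in an $\FF_q$-vector space $C$. Put $N=q^{d_ad_b}$. The block
\[
\rho_a(A)\otimes\rho_b(C/A)\to\rho_a(A')\otimes\rho_b(C/A')
\]
of $T_{ba}\circ T_{ab}$ is $N^{-1}$ times a sum over the common complements of $A$ and $A'$. If $A'=A$, it is the identity.

Let $A'\neq A$. The block commutes with the groups $1+\Hom(C/A',A\cap A')$ and $1+\Hom(C/(A+A'),A')$, and both act trivially on its target. If $A\cap A'\ne0$, the first group acts trivially on $C/A$ and through a nontrivial unipotent radical on $A$. If $A+A'\neq C$, the second acts trivially on $A$ and through a nontrivial unipotent radical on $C/A$. In either case the block is zero by cuspidality.

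Finally let $C=A\oplus A'$, so that $d_a=d_b$. The common complements are the subspaces $\{v-gv:v\in A\}$ for isomorphisms $g\colon A\to A'$. By \eqref{eq:schur}, the block is
\[
N^{-1}\sum_g\rho_a(g)\otimes\rho_b(-g^{-1})=\delta_{ab}\,\omega_aN^{-1}c_a\cdot\mathrm{flip}.
\]
The same block of $T_{aa}$ is $N^{-1/2}\,\mathrm{flip}$, and $N^{-1/2}c_a=z_a$.
\end{proof}

\subsubsection{The Mackey relation}
\begin{lemma}\label{lem:mackey}
For $a,b\in J$, the following maps identify $E_aF_b$ with the direct sum of their sources:
\[
\sigma(T_{ab})\colon F_bE_a\to E_aF_b,\qquad \eta_a\ \ (\text{if }b=a),\qquad E_aY_a\circ\eta_a\ \ (\text{if }b=a^*).
\]
\end{lemma}

\begin{proof}
The module $E_aF_bM(V\rd A)=\Hom_{Q_A}(\rho_a(A),F_bM(V))$ is a direct sum over the $Q_A$-orbits of isotropic $B$ with $\rho_b(B)\ne0$. Taking the component at $B$ identifies the term of its orbit with
\begin{equation}\label{eq:orbit}
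\Hom_{\mathrm{Stab}_{Q_A}(B)}\bigl(\rho_a(A),\ \rho_b(B)\otimes M(V\rd B)\bigr).
\end{equation}

\emph{Step 1: only three relative positions contribute.}
Write $A=A_0\oplus A_1\oplus A_2$ and $B=A_0\oplus B_1\oplus B_2$, where
\[
A_0=A\cap B,\qquad A_0\oplus A_1=A\cap B^\perp,\qquad A_0\oplus B_1=B\cap A^\perp.
\]
Then $A_2$ and $B_2$ are opposite. In $(A_2\oplus B_2)^\perp$ choose an opposite of $A_0\oplus A_1\oplus B_1$, with dual decomposition $A_0'\oplus A_1'\oplus B_1'$. Let $V_0$ be the orthogonal complement of all these pieces, so that $B^\perp=B\oplus A_1\oplus A_1'\oplus V_0$.

Embed $\GL(A)$ in $Q_A$ using the opposite $A'=A_0'\oplus A_1'\oplus B_2$. Let $U\subset\GL(A)$ be the unipotent radical of the flag $A_0\subset A_0\oplus A_1\subset A$. It acts trivially on the graded pieces of this flag and of the dual flag $B_2\subset B_2\oplus A_1'\subset A'$, and also on $B_1$ and $V_0$. Hence it acts trivially on $B$ and on $V\rd B$. By cuspidality of $\rho_a$, the term \eqref{eq:orbit} is zero unless $A$ equals one of $A_0,A_1,A_2$.

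Exchanging $A$ and $B$ gives a subgroup of $Q_A\cap Q_B$ that acts trivially on $A$, and on $B$ through the corresponding unipotent radical. By cuspidality of $\rho_b$, the term is zero unless $B$ equals one of $A_0,B_1,B_2$. Three cases remain.

\emph{Step 2: $B=A$.}
By \eqref{eq:hom}, the term is $\delta_{ab}M(V\rd A)$, and $\eta_a$ is its inclusion.

\emph{Step 3: $B$ is opposite to $A$.}
There is one such orbit, with stabilizer $\GL(A)$. By \eqref{eq:hom}, the term is $\delta_{a^*b}M(V\rd A)$. The $B$-component of $(E_aY_a\circ\eta_a)(m)$ is $v\mapsto|U_A|^{-1/2}jv\otimes m$. So $E_aY_a\circ\eta_a$ is an isomorphism onto this term.

\emph{Step 4: $C=A\oplus B$ is isotropic.}
The group $Q_A$ preserves $C$ and is transitive on the complements of $A$ in $C$. So these orbits are indexed by the isotropic submodules $C/A$ of $V\rd A$. The stabilizer of $B$ acts trivially on $B\cong C/A$, and it acts on $V\rd B$ through $Q_{C/B}$. It induces all of $Q_{C/B}$: choose $B'\perp A$ opposite to $B$, and extend isometries of $(B\oplus B')^\perp$ by the identity. Thus \eqref{eq:orbit} equals
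\[
\rho_b(C/A)\otimes E_aM(V\rd C),
\]
which is the summand $C/A$ of $F_bE_aM(V\rd A)$. The map $\sigma(T_{ab})$ applies the unit, then $T_{ab}$, then evaluation. So it sends an element $w\otimes\phi$ of this summand to $v\mapsto\sum'_Bw\otimes\phi(v)$, summed over the complements of $A$ in $C$. This is a unit multiple of the identification just made.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Lemma~\ref{lem:hex}(1) and the naturality of $T$ give the braid relation for all triples of colors. Lemma~\ref{lem:quad} gives $\tau_{aa}^2=z_a\tau_{aa}+1$, and $\tau_{ba}\circ\tau_{ab}=1$ for $a\neq b$. Next, for all $a,b\in I$,
\[
x_aF_b=\tau_{ba}\circ F_bx_a\circ\tau_{ab}.
\]
If $a=a^*$, this is Lemma~\ref{lem:hex}(2). If $a\ne a^*$, apply that identity to both $Y_a$ and $Y_{a^*}$. The middle factor $T_{a^*b}\circ T_{ba^*}$ is then $1$, because $a^*\notin I$.

For distinct colors we have $b\neq a,a^*$, so $\sigma_{ab}$ is invertible by Lemma~\ref{lem:mackey}. For $b=a$, the same lemma shows that $\Phi_+$ is invertible, and that $\pr=\pr_a$ takes the component at $B=A$. Consequently, for $f\in\End(F_aM)$,
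\begin{equation}\label{eq:diag}
\text{each diagonal block of $f$ is }1\otimes(\pr_a\circ E_af\circ\eta_a).
\end{equation}
A diagonal block of $Y_{a^*}\circ Y_a$ is the average of $j\circ j=1$ over the opposites of $A$. Hence $\pr_a\circ E_ax_a^{l_a}\circ\eta_a=-t_a^2$ in both rows of the table. Since $E_a$ lowers the rank, Lemma~\ref{lem:criterion} gives the action of each factor. Propositions~\ref{prop:sym} and~\ref{prop:KM} finish the proof.
\end{proof}

\subsection{Application to ordinary characters}\label{sec:app}
In this subsection $\kk=\KK$, and $\cH$ is the symmetric product in Theorem~\ref{thm:classical}.

\subsubsection{Bubbles and traces}
For $r\in\mathbb Z$ put $o_{a,r}=\pr_a\circ E_ax_a^r\circ\eta_a$. By the curl and bubble relations \cite[Definition~4.1]{BSWb}, the leftward cap is $-(t_az_a)^{-1}\pr_a$. So the $o_{a,r}$ are the counterclockwise dotted bubbles up to this factor, and the colored weight function is
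\[
\OO^a(u)=-t_a^{-2}\sum_{r\geq1}o_{a,r}u^{-r}.
\]
We use two known facts.
\begin{enumerate}
\item[(a)] The endomorphism algebra of the unit object of $\Heis_{-l}(z,t)$ is generated by the counterclockwise bubbles with $r\in\mathbb Z$ dots. This is a case of the spanning part of \cite[Theorem~10.1]{BSWb}.
\item[(b)] Every irreducible species is a summand of a product $\rho_{a_1}\times\dots\times\rho_{a_m}$ with $a_i\in J$. The maps between two such products are spanned by composites of the $T_{ab}$. This is Harish-Chandra theory for general linear groups; see \cite{JS} or \cite[Chapters~9--10]{Ca}.
\end{enumerate}
The \emph{normalized trace} of an operator is its trace divided by the dimension of the space. For a map of species $\phi\colon\rho^{***}\to\rho$, put
\[
\Theta_\phi=F_\phi\circ Y_{\rho^{**}}\circ Y_{\rho^*}\circ Y_\rho\in\End(F_\rho).
\]

\begin{lemma}\label{lem:trace}
Let $\pi,\pi'\in\cC$ be irreducible with the same colored weight functions. Then $\Theta_\phi$ has the same normalized trace on $F_\rho\pi$ and on $F_\rho\pi'$.
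\end{lemma}

\begin{proof}
Some polynomial with nonzero constant term kills $x_a$ on both $F_a\pi$ and $F_a\pi'$. The resulting recurrence shows that $o_{a,r}(\pi)=o_{a,r}(\pi')$ for all $r\in\mathbb Z$. If we sort the colors in each object of $\cH$ by mixed crossings, each generator becomes a morphism of a single factor. So an endomorphism of the unit of $\cH$ is a sum of products of one-colored ones. By (a), it takes the same value on $\pi$ and $\pi'$.

By \eqref{eq:diag}, the maps $f$ and $\pr_a\circ E_af\circ\eta_a$ have the same normalized trace. We may therefore close strands one at a time. It follows that every endomorphism of $F_{a_1}\cdots F_{a_m}$ coming from $\cH$ has the same normalized trace at $\pi$ and at $\pi'$.

By (b) and the naturality of $Y$, it is enough to treat $\rho=\rho_{a_1}\times\dots\times\rho_{a_m}$. (The reduction introduces only ratios of dimensions of species, which do not depend on $\pi$.) By Lemma~\ref{lem:hex}(1),(3) and (b), the map $\Theta_\phi$ is then a linear combination of composites of whiskered maps $Y_a$ and $T_{ab}$ with $a,b\in J$.

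It remains to remove the indices outside $I$. Let $a\in I$ with $a\ne a^*$. The map $Y_a$ is invertible, since Theorem~\ref{thm:classical} applies with either $a$ or $a^*$ as the color. Use it to identify $F_{a^*}$ with $F_a$. Then $Y_a$ and $Y_{a^*}$ become $1$ and $x_a$. By Lemma~\ref{lem:hex}(2), $T_{ba^*}$ becomes $T_{ab}^{-1}$ for every $b\in J$. Also $T_{a^*b}=T_{ba^*}^{-1}$ for $b\in I$. So every crossing becomes a crossing with colors in $I$, or the inverse of one. Thus $\Theta_\phi$ is conjugate to an endomorphism coming from $\cH$.
\end{proof}

\subsubsection{Triangles}
A \emph{triangle} in $V$ is a triple $(A_1,A_2,A_3)$ of pairwise opposite isotropic submodules. Its \emph{holonomy} is the isometry
\[
V\rd A_1\to V\rd A_2\to V\rd A_3\to V\rd A_1
\]
given by \eqref{eq:transport}.

\begin{lemma}\label{lem:triangle}
Let $g$ be an isometry of a space $W$. There is a space $V$ spanned by a triangle such that $V\rd A_1=W$ and the holonomy is $g$.
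\end{lemma}

\begin{proof}
Choose a sesquilinear form $h$ on $W$ with $\langle u',u\rangle=h(u',u)+\epsilon\overline{h(u,u')}$, and with $h(u,u)=\mathsf q(u)$ in the orthogonal case. When the involution is trivial, a triangular matrix gives such a form. Otherwise take $h=\theta\langle\,,\rangle$ with $\theta+\bar\theta=1$. For $s=(u,w)$ and $s'=(u',w')$ in $W\oplus W$, put
\[
Zs=u+w-gw,\qquad\beta(s',s)=\langle gw',u\rangle-h(u',u)-\langle Zs',w\rangle.
\]
Evaluating the forms on both sides of $Zs-w=u-gw$ gives
\begin{equation}\label{eq:iso}
\beta(s',s)+\epsilon\overline{\beta(s,s')}+\langle Zs',Zs\rangle=0,\qquad\beta(s,s)+\mathsf q(Zs)=0,
\end{equation}
the second equation in the orthogonal case. We also have
\begin{equation}\label{eq:beta}
\beta(s,(0,w))=-\langle Zs,w\rangle,\qquad\beta((0,w),s)=\langle gw,Zs\rangle
\end{equation}
for all $s\in W\oplus W$ and $w\in W$. If $\beta(-,s)=0$, then $Zs=0$ by \eqref{eq:beta}, and so $\beta(s,-)=0$ by \eqref{eq:iso}. Let $A$ be the quotient of $W\oplus W$ by all such $s$. Then $\beta$ is a perfect pairing on $A$, and $Z\colon A\to W$ is onto.

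Let $V=A\oplus W\oplus A$, where the outer summands $A_1$ and $A_2$ are isotropic, orthogonal to $W$, and paired by $\beta$. By \eqref{eq:iso}, the submodule $A_3=\{(s,Zs,s):s\in A\}$ is isotropic. It is opposite to $A_1$ and $A_2$ because $\beta$ is perfect. The three span $V$ because $Z$ is onto. For $w\in W$ and $s=(0,w)$, equation \eqref{eq:beta} gives
\[
(0,w,0)\in(A_1+A_2)^\perp,\quad(0,w,s)\in(A_2+A_3)^\perp,\quad(-s,gw,0)\in(A_3+A_1)^\perp.
\]
The successive differences lie in $A_2$ and $A_3$. So the holonomy sends $w$ to $gw$.
\end{proof}

\subsubsection{Separation of characters and the center}
\begin{theorem}\label{thm:separate}
The functions $\OO^a(u)$, $a\in I$, separate the irreducible objects of $\KK G_\bullet\md$. Their coefficients generate $Z(\KK G_n)$ for every $n$.
\end{theorem}

\begin{proof}
Let $\pi$ and $\pi'$ be irreducible with the same weight functions. Let $\chi,\chi'$ be their characters, and let $W,W'$ be the spaces on which they are supported, with $|W'|\leq|W|$. Take an isometry $g$ of $W$, and a triangle in $V$ as in Lemma~\ref{lem:triangle}.

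Consider the regular species $R_i(A)=\KK[\mathrm{Iso}(A_i,A)]$, with indices modulo $3$. The pairing of $A_i$ with $A_{i+1}$ identifies $R_i^*$ with $R_{i+1}$. This gives an isomorphism $\phi\colon R_1^{***}\to R_1$. The object $F_{R_i}\pi'$ is supported on a space $V'$ with $|V'|/|W'|=|V|/|W|$. Its summands are indexed by the embeddings $f_i\colon A_i\to V'$ with isotropic image. The map $Y$ sends the summand $f_i$ to those summands $f_{i+1}$ for which $(f_i,f_{i+1})$ preserves the pairing. Hence the trace of $\Theta_\phi$ on $F_{R_1}\pi'$ is a nonzero constant, depending only on $V'$ and $A_1$, times
\[
\sum_f\chi'\bigl(\text{holonomy of }(fA_1,fA_2,fA_3)\bigr).
\]
Here $f$ runs over the form-preserving maps $S\to V'$, where $S=A_1\oplus A_2\oplus A_3$ carries the forms pulled back from $V$.

Since the triangle spans $V$, we have $V=S/S^\perp$. Every $f$ has kernel inside $S^\perp$. If $|W'|<|W|$, there is therefore no $f$, and the trace is $0$. If $W'=W$, the maps $f$ are exactly the isometries of $V$. In that case the normalized trace is $\kappa\chi'(g)/\chi'(1)$, where $\kappa\neq0$ depends only on the triangle. In particular, the normalized trace on $F_{R_1}\pi$ is $\kappa\chi(g)/\chi(1)$.

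Now apply Lemma~\ref{lem:trace}. Taking $g=1$ shows that $W'\cong W$. Taking all $g$ shows that $\chi$ and $\chi'$ are proportional, so $\pi\cong\pi'$.

Finally, $Z(\KK G_n)$ is the algebra of functions on the finite set of irreducible characters. A unital subalgebra that separates points is the whole algebra.
\end{proof}

\section{Wreath products: the degenerate case}\label{sec:wreath}

\subsection{Functors, dots and crossings}
Now let a space be a finite free $H$-set. The automorphism group of a space with $n$ orbits is $H\wr\mathfrak S_n$. For an orbit $A\subset V$, put $V\rd A=V\setminus A$ and $Q_A=\mathrm{Aut}(A)\cong H$. The colors are the irreducible $\kk H$-modules $\rho_a$, viewed as functors on spaces with one orbit. They satisfy \eqref{eq:schur} and \eqref{eq:hom} for the group $H$, with $c_a=|H|/\dim\rho_a$.

Define $F_a$, $E_a$ and their adjunction by the same formulas as before. The summands of $F_aF_bM(V)$ are indexed by ordered pairs $(A,B)$ of distinct orbits. Let $\tau_{ab}$ be the flip from the summand $(A,B)$ to the summand $(B,A)$. On the summand $A$ of $F_aM(V)$, let $x_a$ act by $c_a^{-1}\sum s$. Here $s$ runs over the involutions in $\mathrm{Aut}(V)$ that exchange $A$ with one other orbit and fix all remaining points. This is the Jucys--Murphy operator of \cite{Pu}, normalized as in \cite[\S6]{HLS}. A version of the resulting action with the colors combined appears in \cite{RS}.

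\begin{theorem}\label{thm:wreath}
These data define an action of $\bigodot_a\Heis_{-1}$ on $\kk G_\bullet\md$. The eigenvalues of each $x_a$ form the image of $\mathbb Z$ in $\kk$, and the eigenfunctors define a $2$-representation of $\mathfrak U(\bigoplus_a\mathfrak g_a)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:wreath}}
Flips satisfy the braid relation and $\tau_{ba}\circ\tau_{ab}=1$. Consider $x_aF_b$ on the summand $(A,B)$. The involutions that fix $B$ contribute $\tau_{ba}\circ F_bx_a\circ\tau_{ab}$. The others correspond to isomorphisms $g\colon A\to B$, and contribute $c_a^{-1}\sum_g\rho_a(g)\otimes\rho_b(g^{-1})$. By \eqref{eq:schur},
\begin{equation}\label{eq:JM}
x_aF_b=\tau_{ba}\circ F_bx_a\circ\tau_{ab}+\delta_{ab}\tau_{aa}.
\end{equation}

In $E_aF_bM(V\setminus A)$, the term $B=A$ is $\delta_{ab}M(V\setminus A)$, included by $\eta_a$. Each $B\neq A$ is fixed pointwise by $Q_A$ and contributes $\rho_b(B)\otimes E_aM(V\setminus(A\cup B))$, included by $\sigma(\tau_{ab})$. This proves the inversion relations. Proposition~\ref{prop:sym} gives the Heisenberg action.

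Let $\mathbf 1$ be the trivial module in rank $0$. The dot vanishes on $F_a\mathbf 1$. By \eqref{eq:JM}, the dots of color $a$ on $\prod_bF_b^{n_b}\mathbf 1$ are therefore the Jucys--Murphy elements of $\mathfrak S_{n_a}$, acting through the crossings. These have integer eigenvalues. Every module is a quotient of a sum of such products, so all eigenvalues of $x_a$ lie in the image of $\mathbb Z$. They fill it, since the spectrum is stable under $i\mapsto i\pm1$.

Proposition~\ref{prop:KM} gives the 2-representation over an algebraic closure of $\kk$. As the eigenvalues lie in the prime field, the eigenfunctors, the weight decomposition and the generating 2-morphisms are already defined over $\kk$. The relations can be checked after extending scalars, so they hold over $\kk$.\qed

\subsection{Application to ordinary characters}
The last statement follows from the classical argument with contents, as in \cite{Pu,HLS}.

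\begin{theorem}\label{thm:wreathsep}
Theorem~\ref{thm:separate} also holds for the tower $H\wr\mathfrak S_\bullet$.
\end{theorem}

\begin{proof}
By Clifford theory, the irreducible modules $\pi_\lambda$ are indexed by tuples $(\lambda_a)$ of partitions. The module $\pi_\lambda$ is cut out of $\prod_aF_a^{|\lambda_a|}\mathbf 1$ by a product of Young's seminormal idempotents of shapes $\lambda_a$. The dots are Jucys--Murphy elements, so they act on this summand by the contents of the boxes. Hence the $a$-weight of $\pi_\lambda$ is that of $\mathbf 1$ plus $\sum_i\alpha_i$, where $i$ runs over the contents of $\lambda_a$ with multiplicity.

The simple roots of $\mathfrak{sl}_\infty$ are linearly independent, and a partition is determined by its multiset of contents. So $\OO^a(u)$ determines $\lambda_a$. The statement about the center follows as before.
\end{proof}

\begin{thebibliography}{BSW20b}

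\bibitem[BSW20a]{BSWa} J.~Brundan, A.~Savage and B.~Webster, Heisenberg and Kac--Moody categorification, \emph{Selecta Math. (N.S.)} 26 (2020), Paper No.~74.

\bibitem[BSW20b]{BSWb} J.~Brundan, A.~Savage and B.~Webster, On the definition of quantum Heisenberg category, \emph{Algebra Number Theory} 14 (2020), 275--321.

\bibitem[Car85]{Ca} R.~W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[CR08]{CR} J.~Chuang and R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, \emph{Ann. of Math. (2)} 167 (2008), 245--298.

\bibitem[DVV17]{DVV17} O.~Dudas, M.~Varagnolo and E.~Vasserot, Categorical actions on unipotent representations of finite classical groups, \emph{Contemp. Math.} 683 (2017), 41--104.

\bibitem[DVV19]{DVV19} O.~Dudas, M.~Varagnolo and E.~Vasserot, Categorical actions on unipotent representations of finite unitary groups, \emph{Publ. Math. IH\'ES} 129 (2019), 129--197.

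\bibitem[GS98]{GS} D.~Goldberg and F.~Shahidi, On the tempered spectrum of quasi-split classical groups, \emph{Duke Math. J.} 92 (1998), 255--294.

\bibitem[Gre55]{Gr} J.~A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.

\bibitem[HL80]{HL} R.~B. Howlett and G.~I. Lehrer, Induced cuspidal representations and generalised Hecke rings, \emph{Invent. Math.} 58 (1980), 37--64.

\bibitem[HLS26]{HLS} X.~Huang, P.~Li and Y.~Shen, Big categorification on towers of classical groups and wreath product groups, arXiv:2608.17709.

\bibitem[JS95]{JS} A.~Joyal and R.~Street, The category of representations of the general linear groups over a finite field, \emph{J. Algebra} 176 (1995), 908--946.

\bibitem[KS74]{KS} G.~M. Kelly and R.~Street, Review of the elements of 2-categories, in \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 75--103.

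\bibitem[Kho14]{Kh} M.~Khovanov, Heisenberg algebra and a graphical calculus, \emph{Fund. Math.} 225 (2014), 169--210.

\bibitem[LLZ23]{LLZ} P.~Li, Y.~Liu and J.~Zhang, Categorical actions and derived equivalences for finite odd-dimensional orthogonal groups, arXiv:2111.03698.

\bibitem[LSZ25]{LSZ} P.~Li, P.~Shan and J.~Zhang, Categorical action for finite classical groups and its applications: characteristic 0, \emph{Adv. Math.} 471 (2025), Paper No.~110275.

\bibitem[MS16]{MS} A.~Mitra and S.~Spallone, Towards a Goldberg--Shahidi pairing for classical groups, arXiv:1601.03581.

\bibitem[Pus97]{Pu} I.~Pushkarev, On the theory of representations of the wreath products of finite groups and symmetric groups, \emph{Zap. Nauchn. Sem. POMI} 240 (1997), 229--244.

\bibitem[RS17]{RS} D.~Rosso and A.~Savage, A general approach to Heisenberg categorification via wreath product algebras, \emph{Math. Z.} 286 (2017), 603--655.

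\bibitem[tDH98]{tDH} T.~tom Dieck and R.~H\"aring-Oldenburg, Quantum groups and cylinder braiding, \emph{Forum Math.} 10 (1998), 619--639.

\bibitem[Wal63]{Wa} G.~E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963), 1--62.

\end{thebibliography}
\end{document}
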